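\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\def\M{\mathcal{M}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\Pc{\mathcal{P}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\D{\mathbf{D}}
\def\sll{\mathfrak{sl}}
\def\Fa{F_{\rm abs}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\def\Rq{\refstepcounter{prop}\noindent\theprop{.} \emph{Remark.} }
\def\dem{\noindent{\it Proof.} }
\def\fin{$\square$\medskip}

\begin{document}

\title{Frobenius-invariant open sets of vector bundles over a curve in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
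\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$. For $r\geq 2$, write $M_X(r)$ for the moduli space of semistable rank $r$ bundles whose determinant is trivial. We call an open subset $U$ of $M_X(r)$ \emph{Frobenius-invariant} if, whenever the class of $E$ lies in $U$, the bundle $\Fa^*E$ is semistable and its class lies in $U$. On such a set the generalized Verschiebung, which is only a rational map, can be iterated indefinitely. Every bundle in $U$ is strongly semistable. When $k=\bar{\mathbb{F}}_p$, some Frobenius pull-back of it therefore comes from a representation of $\pi_1(X)$ (see [LS]).

The Verschiebung is dominant [O] and its periodic points are dense [DM]. In rank $2$ and odd characteristic, its degree is known for a general curve ([KW], [Z]). None of this says whether a nonempty Frobenius-invariant open set exists. To our knowledge the only example is due to Ducrohet. Continuing the work of Laszlo and Pauly ([LP1], [LP2]), he computed the equations of the Verschiebung for a supersingular curve with $g=r=p=2$, and found that the complement of one point of $M_X(2)\cong\P^3$ is Frobenius-invariant ([D], Proposition 5.3). His equations also show that the complements of certain planes are.

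In this paper we study the question for all $(g,\,r,\,p)$, without any genericity assumption on the curve. We prove (Theorem \ref{main}) that \emph{a nonempty Frobenius-invariant affine open set can exist only if $p=r=2$, $X$ is supersingular and $g\leq 9$}. In every other case, the iterated inverse images of any hypersurface are Zariski dense. We also prove that the phenomenon is not confined to genus $2$: \emph{such an open set exists for every supersingular curve of genus $3$ in characteristic $2$}, and for the genus $4$ curve $y^2+y=x^9$. It is the nonvanishing locus of a generalized theta function $t$ satisfying
$$t(\Fa^*E)=t(E)^4 .$$
Finally, if $p$ is odd and $X$ is ordinary, or more generally if its Jacobian has no isogeny factor of $p$-rank $0$, there is no nonempty Frobenius-invariant open set at all (Theorem \ref{open}). The cases that we leave undecided are listed in Remark \ref{left}.

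Since equations are not available in general, we work on the moduli stack near the direct sums of line bundles, where Raynaud's theorem [R] controls the Verschiebung. The main step (Theorem \ref{key}) is that, unless $p=r=2$, a divisor whose pull-back is divisible by $p$ is itself divisible by $p$. To prove it, we combine the conditions coming from \emph{all} the Frobenius descents of a split bundle, including the infinitesimal ones, with the Ward identity of conformal field theory (see [BL]). The new examples come from a differential equation satisfied by the Szeg\H{o} kernel in characteristic $2$.

\section{The Verschiebung on the moduli stack}

\subsection{Notation}

A subscript $1$ denotes the Frobenius twist, and $F:X\to X_1$ is the relative Frobenius. We write $K$ for the canonical bundle of $X$, $C$ for the Cartier operator on $H^0(K)$, $B\cong F_*\O_X/\O_{X_1}$ for the sheaf of locally exact forms, $J$ for the Jacobian, and $F_J:J\to J_1$ for its Frobenius.

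Let $\M$ be the stack of $\SL_r$-bundles on $X$. It is smooth and irreducible, and it has open substacks of finite type whose complement has arbitrarily large codimension. Its regular functions are constant, and its Picard group is freely generated by the determinant bundle $\L$ (see [F]). Sections of positive powers of $\L$ vanish at unstable bundles, and they descend to sections of ample line bundles on $M_X(r)$.

Pull-back by $F$ is a morphism $V:\M_1\to\M$, and $V^*\L\cong\L_1^p$. By Cartier descent, the fiber of $V$ over $\E$ is the scheme of $\SL_r$-connections on $\E$ that are \emph{dormant}, i.e., have zero $p$-curvature. Composing $V$ with the relative Frobenius of $\M$ gives a $k$-morphism
$$\varphi:\M\to\M,\qquad E\mapsto \Fa^*E .$$
We say that a nonzero effective cycle $Z$ of codimension $m\geq1$ is an \emph{eigencycle} if $\varphi^{-1}(Z)$ has codimension $m$ and $\varphi^*Z=p^{2m}Z$. This equality is equivalent to $V^*Z=p^mZ_1$.

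The kernel of $F^*:J_1\to J$ is the group scheme
$$G=\{\eta\in H^0(K)\mid d+\eta \text{ is dormant}\}.$$
Its equations express the $p$-th powers of the $g$ coordinates of $\eta$ as linear forms in $\eta$. In particular, $G$ lies in no hyperplane of $H^0(K)$.

\subsection{Split bundles}

Let $\T\subset\M$ be the smooth locally closed substack of direct sums $\bigoplus L_i$ of pairwise distinct line bundles of degree $0$ such that $H^0(B\otimes N)=0$ whenever $F^*N\cong L_iL_j^{-1}$ with $i\neq j$. It is nonempty, because $H^0(B\otimes N)=0$ for general $N\in J_1$ ([R], Th\'eor\`eme 4.1.1).

\begin{lem}\label{split}
Let $E=\bigoplus N_i$ be a sum of line bundles with $\E=F^*E$ in $\T$. Then $V$ is flat and transversal to $\T$ at $E$, and near $E$ the stack $V^{-1}(\T)$ is the stack of split bundles. The diagonal dormant connections on $\E$ form an open and closed subscheme of $V^{-1}(\E)$, which is a torsor under $\{(\eta_i)\in G^r\mid\sum\eta_i=0\}$.
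\end{lem}

\dem On the normal spaces to the split loci, $dV$ is the sum over $i\neq j$ of the maps $H^1(N_iN_j^{-1})\to H^1(F^*(N_iN_j^{-1}))$. Both sides have dimension $g-1$, and the kernel $H^0(B\otimes N_iN_j^{-1})$ is zero. This gives transversality and the descriptions of $V^{-1}(\T)$ and of the fiber. Thus $V$ is quasi-finite at $E$. As $\M_1$ and $\M$ are smooth of the same dimension, it is flat there. \fin

\begin{lem}\label{notT}
The support of an eigencycle does not contain $\T$.
\end{lem}

\dem By flatness and transversality, $V^*Z$ and $Z$ have the same multiplicity along the respective split loci. Since $V^*Z=p^mZ_1$, this multiplicity is $0$. \fin

\subsection{Existence of eigencycles}

\begin{prop}\label{eigen}
Let $Y$ be a closed subset of $\M$ of codimension $m\geq 1$ such that $\varphi^{-1}(Y)\subset Y$. Then $Y$ supports an eigencycle of codimension $m$, whose $\ell$-adic class is a positive multiple of $c_1(\L)^m$.
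\end{prop}

\dem The graded-commutative algebra $H^*(\M,\bar{\mathbb{Q}}_\ell)$ is freely generated by the K\"unneth components of the Chern classes $c_2,\dots,c_r$ of the universal bundle (Atiyah and Bott; see [HS] in characteristic $p$). The map $\varphi^*$ multiplies the components of $c_j$ by $p^j$. These components have degree at least $j$, with equality only for $\lambda=\int_Xc_2=c_1(\L)$. Hence the eigenspace of $\varphi^*$ in $H^{2m}$ for the eigenvalue $p^{2m}$ is spanned by $\lambda^m$. If $\delta(Z)$ is the coefficient of $\lambda^m$ in the class of a cycle $Z$, then $\delta(\varphi^*Z)=p^{2m}\delta(Z)$.

We claim that $\delta(Z)$ is a positive rational number for every irreducible $Z$ of codimension $m$. Take $\E\in Z$. The space $H^1(\sll(\E))$ is spanned by classes $e/z$, where $z$ is a local parameter at a point and $e$ is a nilpotent matrix of rank one in some frame. Choose $n$ such classes, at distinct points, that span it. Regluing $\E$ at these points by $1+u_ie/z$ gives a family over $\A^n$. Since the affine Grassmannian is ind-projective, it extends to a morphism $\Pi=(\P^1)^n\to\M$, which is smooth at $0$. Regluing in the same way at sufficiently many other points, we extend it to a smooth morphism $\Pi\times A\to\M$, where $A$ is a neighborhood of $0$ in an affine space.

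The inverse image of $Z$ in $\Pi\times A$ has pure codimension $m$. It dominates $A$, because its fiber over $0$ has codimension $m$ at the origin of $\Pi$. For general $a\in A$, the restriction of $Z$ to $\Pi\times\{a\}$ is therefore a nonzero effective cycle. On the other hand, the $K$-theory class of the family on $\Pi\times X$ is constant up to terms supported over the $n$ points, each coming from one factor $\P^1$. So every generator other than $\lambda$ vanishes on $\Pi$. Since $\lambda$ is ample on $\Pi$, the claim follows.

Let $Y^1,\dots,Y^h$ be the components of $Y$ of codimension $m$. Every component of $\varphi^{-1}(Y^i)$ has codimension at most $m$ and lies in $Y$. Thus $\varphi^*Y^i=\sum_ja_{ij}Y^j$ with integers $a_{ij}\geq0$. The matrix $(a_{ij})$ has the positive eigenvector $(\delta(Y^j))$ with eigenvalue $p^{2m}$, which is therefore its spectral radius. By the Perron--Frobenius theorem, its transpose has a nonnegative eigenvector for the same eigenvalue, and we may take it integral. This is the required cycle. \fin

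\section{Divisors whose pull-back is divisible by $p$}

When $r=2$, the group scheme $J[2]$ acts on $\M$ by tensor product. If moreover $p=2$, then $F_J$ maps $J[2]$ onto $G$. The aim of this section is the following result.

\begin{theo}\label{key}
Let $D$ be an effective divisor on $\M$ such that $V^*D$ is divisible by $p$. Then $D$ is divisible by $p$ in each of the following cases:
\begin{enumerate}
\item[(a)] $(p,\,r)\neq(2,\,2)$;
\item[(b)] $p=r=2$, and $D$ is invariant under an infinitesimal subgroup scheme $H\subset J[2]$ such that $F_J(H)$ is not contained in a line of $H^0(K)$.
\end{enumerate}
\end{theo}

Throughout the section, $D$ is the divisor of a section $s$ of $\L^d$, and $V^*s$ is a $p$-th power.

\subsection{A family of dormant connections}

We define a finite commutative group scheme $\Gamma$ and, for each root $\alpha$ of $\SL_r$, a homomorphism $\eta_\alpha:\Gamma\to G$. In case (a), $\Gamma=\{(\eta_i)\in G^r\mid\sum\eta_i=0\}$ and $\eta_\alpha=\eta_i-\eta_j$ for $\alpha=(i,j)$. In case (b), $\Gamma=H$ and $\eta_\alpha=F_J$.

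Fix two general points $P$ and $Q$ of $X$, with local parameters $z_P$ and $z_Q$. For any two roots $\alpha$ and $\beta$,
\begin{equation}\label{indep}
1,\quad \eta_\alpha(P),\quad \eta_\beta(Q)\quad\text{are linearly independent in }\O(\Gamma).
\end{equation}
In case (b) this follows from the hypothesis on $H$. In case (a) it holds because $G$ lies in no hyperplane, $g\geq2$, and the form $x_i-x_j$ is nonzero on $\{\sum x_i=0\}\subset k^r$. This last point is the one that fails when $p=r=2$.

Let $f_\alpha\in\O(\Gamma)[[z_P]]$ and $f_\beta\in\O(\Gamma)[[z_Q]]$ be series with constant term $1$ that are horizontal for $d+\eta_\alpha$ and $d+\eta_\beta$ respectively.

\begin{lem}\label{span}
The coordinates of $f_\alpha f_\beta$ in a basis of $\O(\Gamma)$ generate $k[[z_P,z_Q]]$ as a module over $k[[z_P^p,z_Q^p]]$.
\end{lem}

\dem Let $\Lambda=k[z_P,z_Q]/(z_P^p,z_Q^p)$. The image of $f_\alpha f_\beta$ in $\O(\Gamma)\otimes\Lambda$ is uniquely determined by the two connections, so it defines a homomorphism of group schemes $\Gamma\to\Lambda^\times$. The span of its coordinates is the image of the group algebra $\O(\Gamma)^\vee$, hence a subalgebra of $\Lambda$. By (\ref{indep}), this subalgebra surjects onto $\Lambda/(z_P,z_Q)^2$, so it is $\Lambda$. Nakayama's lemma concludes. \fin

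\subsection{Currents}

We recall the action of the affine Lie algebra (see [BL], and [F] in any characteristic). Signs will play no role. Let $\Pc$ be the moduli space of $\SL_r$-bundles with formal frames at $P$ and $Q$. A \emph{current} is an element $x$ of $\sll_r((z_P))$ or of $\sll_r((z_Q))$. Regluing defines a vector field on $\Pc$, which lifts to an operator $\hat x$ on sections of $\L^d$. These vector fields span the tangent spaces of $\M$. If $x$ has no pole, then $\hat xs=0$. Currents at different points commute, and at the same point
\begin{equation}\label{KM}
[\hat x,\hat y]=\widehat{[x,y]}\pm d\cdot\Res\tr(y\,dx).
\end{equation}
A change of frame $\rho$ replaces $\hat x$ by $\widehat{\rho x\rho^{-1}}\pm d\cdot\Res\tr(x\,\rho^{-1}d\rho)$.

A \emph{root current} is one of the form $x=fe_\alpha$, where $e_\alpha$ is an elementary matrix. Regluing by $1+ux$ then gives a family over $\A^1$. As polynomial rings over reduced rings have only constant units, $\L$ has a unique trivialization along these lines over $\Pc$, and $\hat x$ is the derivative at $u=0$ in this trivialization. By uniqueness, the trivialization is compatible with the isomorphism $V^*\L\cong\L_1^p$.

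Finally, let $\gamma$ be a point of $\Pc$ with values in a ring $R$, with bundle $\E$. Let $x$ be a section of $\sll(\E)$ over $(X\setminus P)_R$, with expansions $x_P$ and $x_Q$. The vector field of $x_P+x_Q$ vanishes at $\gamma$, so $\hat x_P+\hat x_Q$ acts at $\gamma$ by a scalar $\kappa\in R$. Apply this to $\hat ys$, where $y$ is a current at $Q$. Since $\hat x_Qs=0$, we obtain the Ward identity
\begin{equation}\label{ward}
(\hat x_P\hat ys)(\gamma)+([\hat x_Q,\hat y]s)(\gamma)=\kappa\,(\hat ys)(\gamma).
\end{equation}

\subsection{Proof of Theorem \ref{key}}

Consider the following sections of $\L^d$ on $\Pc$:
\begin{equation}\label{list}
d\cdot s,\qquad \hat xs,\qquad \hat ys,\qquad \hat x\hat ys\qquad(x\text{ a current at }P,\ y\text{ a current at }Q).
\end{equation}
It is enough to show that they all vanish. Indeed, $p$ then divides $d$, and $s$ is horizontal for the canonical connection on $(\L^{d/p})^p$. So $s$ is a $p$-th power.

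Let $\widetilde\T\subset\Pc$ be the locus of bundles of $\T$ with frames adapted to the splitting. Each section (\ref{list}) depends only on finite jets of the frames, and at each finite level $\widetilde\T$ is smooth and locally closed. Suppose that the sections are not all zero, and let $n$ be the least of their orders of vanishing along $\widetilde\T$. We shall show that they all have order $>n$. Orders can be tested on arcs, so we fix $R=k[[w]]$ and a point $\gamma\in\Pc(R)$ whose reduction lies in $\widetilde\T$. Let $\E$ be its bundle and $\bigoplus L_i$ the reduction of $\E$.

\smallskip
\emph{Step 1: dormant connections on $\E$.} In case (a), Lemma \ref{split} provides a finite flat $R$-algebra $R'$ with $R'/w=\O(\Gamma)$, and a dormant connection on $\E_{R'}$ that reduces to the universal diagonal one. Modulo $w$, the induced connection on the root line bundle $L_iL_j^{-1}$ has the form $\nabla_\alpha+\eta_\alpha$, with $\nabla_\alpha$ defined over $k$.

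In case (b), let $b$ be the universal line bundle over $H$. Lemma \ref{split} provides a dormant connection on $\E\otimes b$, diagonal modulo $w$, over a finite faithfully flat $R\otimes\O(H)$-algebra $R'$. Write $L\oplus L^{-1}$ for the reduction of $\E$. In characteristic $2$, any connection on $Lb$ induces the canonical connection on $(Lb)^2$. So the induced connection on the root line bundle $L^2\cong(Lb)^2$ again has the form $\nabla_\alpha+\eta_\alpha$. Moreover, we may compute $s$ and its derivatives along root currents on $\E\otimes b$ instead of $\E$. Indeed, by the seesaw principle, twisting by $J$ preserves $\L$ up to a line bundle on $J$. As $J$ is reduced, this identification respects the trivializations of section 3.2. Over $H$ it multiplies $s$ by a unit of $\O(H)$, because $D$ is invariant.

\smallskip
\emph{Step 2: root currents.} Choose horizontal frames at $P$ and $Q$ over $R'$ that are diagonal modulo $w$. In these frames, reglue by $1+uz_P^{-pi}e_\alpha$ and $1+vz_Q^{-pj}e_\beta$. The resulting family over the $(u,v)$-plane is a Frobenius pull-back, so $s$ is a $p$-th power on it. The coefficients of $u$, $v$ and $uv$ in $s$ are therefore zero.

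Now return to the frames of $\gamma$. Modulo $w$, the change of frame is diagonal and contributes no central term. Up to a unit of $(R'/w)[[z_P^p]]$, it multiplies $e_\alpha$ by $h_\alpha f_\alpha$, where $h_\alpha\in k[[z_P]]^\times$ is horizontal for $\nabla_\alpha$. The same holds at $Q$. Let $\Omega(f,f')$ be the coefficient of $w^n$ in $(\widehat{fe_\alpha}\,\widehat{f'e_\beta}\,s)(\gamma)$. This is a bilinear form on the polar parts of $f\in k((z_P))$ and $f'\in k((z_Q))$. All sections (\ref{list}) are divisible by $w^n$ at $\gamma$, and $R'$ is flat over $R$. Dividing the coefficient of $uv$ by $w^n$ and reducing modulo $w$, we thus find
$$\Omega(z_P^{-pi}h_\alpha f_\alpha,\ z_Q^{-pj}h_\beta f_\beta)=0\quad\text{in }\O(\Gamma),\quad\text{for all }i,\,j.$$
Lemma \ref{span} gives $\Omega=0$. The same argument applies to the coefficients of $u$ and $v$. Hence $\hat xs$, $\hat ys$ and $\hat x\hat ys$ have order $>n$ for all root currents $x$ and $y$.

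\smallskip
\emph{Step 3: diagonal currents.} Let $\alpha=(i,j)$, and let $f$ be a section of $L_iL_j^{-1}$ over the affine curve $X\setminus P$. Lift $fe_\alpha$ to a section $x$ of $\sll(\E)$ over $(X\setminus P)_R$, and apply (\ref{ward}) with $y=f'e_{-\alpha}$. By Step 2 and (\ref{KM}), the section
$$\widehat{ff'[e_\alpha,e_{-\alpha}]}\,s\pm\Res_Q(f'df)\;d\cdot s$$
is divisible by $w^{n+1}$ at $\gamma$. Taking $f$ with a simple zero at $Q$ and $f'=1/z_Q$, we see that $d\cdot s$ has order $>n$. Taking $f(Q)\neq0$ and $f'$ arbitrary, we see that $\hat ys$ has order $>n$ for every diagonal current $y$ at $Q$. The same is true at $P$ by symmetry.

\smallskip
\emph{Step 4: conclusion.} We now know that $\hat xs$ and $\hat ys$ have order $>n$ for all currents. Diagonal currents are tangent to $\widetilde\T$, so they do not lower the order. Hence $\hat x\hat ys=\hat y\hat xs$ has order $>n$ as soon as $x$ or $y$ is diagonal. Together with Step 2, this contradicts the definition of $n$. \fin

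\section{An invariant theta function in characteristic $2$}

In this section $p=r=2$ and $X$ has $2$-rank $0$.

\subsection{The space $H^0(\M,\,\L)$}

Let $\Theta\subset\Pic^{g-1}(X)$ be the theta divisor. For $\E\in\M$, the determinant of $R\Gamma(\E\otimes A)$, as a function of $A\in\Pic^{g-1}(X)$, is an element $\theta_\E$ of $H^0(2\Theta)\otimes\L_\E$. A linear form $t$ on $H^0(2\Theta)$ thus defines a section $\E\mapsto t(\theta_\E)$ of $\L$. Let $\iota:J\to\M$ be the map $N\mapsto N\oplus N^{-1}$. The line bundle $\iota^*\L$ is symmetric and induces twice the principal polarization. The next lemma is due to Beauville [B] over $\mathbb{C}$. We check it in our situation with the classical secant argument (see [Be]).

\begin{lem}\label{level1}
The maps $H^0(2\Theta)^\vee\to H^0(\M,\L)\to H^0(J,\iota^*\L)$ are isomorphisms.
\end{lem}

\dem The composite is a nonzero equivariant map between irreducible representations of the theta group (see [S]), so it is bijective. It remains to show that a section $t$ vanishing on $\iota(J)$ is zero. Such a section vanishes on all extensions of line bundles of degree $0$. Let $A$ have large degree $n$. The extensions of $A$ by $A^{-1}$ dominate $\M$, and $t$ defines a form of degree $n$ on $H^1(A^{-2})$. Choose a basis of this space consisting of classes of points of $X$. A general combination of $n$ basis vectors is an extension that contains a line subbundle of degree $0$. So the form vanishes on the span of any $n$ basis vectors, and it is zero. \fin

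We identify these three spaces. Since $X$ has $2$-rank $0$, an infinitesimal subgroup of $J$ has no nontrivial character. Hence the action of a subgroup of $\ker F_J$ lifts uniquely to the line bundles involved, and the identifications are $\ker F_J$-equivariant. An element $\partial$ of $\Lie J=H^1(\O_X)$ acts on $H^0(2\Theta)$ through the canonical connection of the square $\O(\Theta)^2$.

\subsection{The Szeg\H{o} kernel}

\begin{prop}\label{square}
Let $t$ be a linear form on $H^0(2\Theta)$ such that $t\circ\partial\partial'=0$ for all $\partial,\,\partial'\in\Lie J$. Then $V^*t$ is a square.
\end{prop}

\dem Let $E\in\M_1$ be general and put $\E=F^*E$. For $A\in\Pic^{g-1}(X)$ with $\theta_\E(A)\neq0$, let $S$ be the Szeg\H{o} kernel of $\E\otimes A$. It is the unique section of $(\E\otimes A)\boxtimes((\E\otimes A)^\vee\otimes K)$ that is regular outside the diagonal and has there a simple pole with residue the identity. Fix a point $P$, a local parameter $z$ at $P$, a frame of $A$ and a horizontal frame of $\E$. Write
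$$S(x,y)=\Bigl(\frac1{x-y}+a(x,y)\Bigr)dy,\qquad \sigma(z)=a(z,z).$$
Modulo scalar matrices, $\sigma\,dz$ is a global section of $K\otimes\mathcal{E}nd(\E)/\O_X$. Its trace is well defined, since $2=0$.

The kernel $S$ is obtained by inverting the complex $R\Gamma(\E\otimes A)$. By Cramer's rule, $\Phi=\theta_\E\,\sigma$ is regular in $A$, so that its entries lie in $H^0(2\Theta)$. By Jacobi's formula, regluing at $P$ by $1+\epsilon m$, with $\epsilon^2=0$, multiplies the determinant by
\begin{equation}\label{jacobi}
1+\epsilon\Res\tr(m\sigma)\,dz
\end{equation}
(compare [BB]). Let $\partial\in H^1(\O_X)$ be the class of $1/z$. The section $\theta_{\O\oplus\O}$ is a square, hence horizontal. Applying (\ref{jacobi}) to $\theta_\E/\theta_{\O\oplus\O}$ gives
\begin{equation}\label{trace}
\partial\theta_\E=\tr\sigma(0)\,\theta_\E=\tr\Phi(0).
\end{equation}

When $A$ moves in the direction $\partial$, the kernel becomes $S(x,y)+\epsilon S(x,P)S(P,y)$ away from $P$. Indeed, after multiplying this by $(1+\epsilon/x)(1+\epsilon/y)$ to pass to the new frame, the coefficient of $\epsilon$ is
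$$\frac{a(x,y)-a(0,y)}{x}+\frac{a(x,y)-a(x,0)}{y}+a(x,0)\,a(0,y),$$
which is regular. Setting $x=y=0$, we get $\partial\sigma(0)=\sigma'(0)+\sigma(0)^2$, where the prime is the derivative in $z$. By the Cayley--Hamilton theorem, $\sigma^2=\tr(\sigma)\,\sigma$ modulo scalars. Combined with (\ref{trace}), this gives
\begin{equation}\label{ode}
\partial\Phi(0)=\Phi'(0)\quad\text{modulo scalars.}
\end{equation}

First let $t_0$ be a linear form with $t_0\circ\partial'=0$ for all $\partial'\in\Lie J$. By (\ref{trace}) and (\ref{ode}), applied at every point of $X$, the matrix $t_0(\Phi)$ has trace zero and, modulo scalars, derivative zero. So $t_0(\Phi)\,dz$ is a global section of $B\otimes\sll(E)/\O_{X_1}$. This bundle has no sections for general $E$: for $E=N\oplus N^{-1}$ it is $B\otimes(N^2\oplus N^{-2})$. Hence $t_0(\Phi)=0$ modulo scalars.

We apply this to $t_0=t\circ\partial$. By (\ref{ode}), the matrix $t(\Phi)'(0)$ is scalar. Now reglue $E$ by $1+\epsilon e/z^2$, where $e$ is a nilpotent matrix and $z^2$ is viewed as a local parameter on $X_1$. By (\ref{jacobi}), the derivative of $V^*t$ in this direction, for the canonical connection of $\L_1^2$, is $\tr(e\cdot t(\Phi)'(0))=0$. These directions span $H^1(\sll(E))$ as $P$ and $e$ vary. So $V^*t$ is horizontal, and it is a square. \fin

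\subsection{Superspecial quotients of the Jacobian}

Recall that an abelian variety $Y$ is superspecial if and only if $Y[2]$ is the kernel of the square of its Frobenius.

\begin{prop}\label{exist}
Suppose that there is a purely inseparable isogeny $\pi:J\to Y$, with $Y$ superspecial, such that $d\pi$ has rank at most $1$ and $\iota^*\L\cong\pi^*N$ for some line bundle $N$. Then there is a nonzero section $t$ of $\L$ with $\varphi^*t=t^4$.
\end{prop}

\dem As $\ker\pi$ has no nontrivial character, $\pi^*$ is injective on $\Pic Y$. So $N$ is symmetric and $[2]^*N\cong N^4$. We normalize this isomorphism so that it is compatible with $\varphi^*\L\cong\L^4$, using $\varphi\circ\iota=\iota\circ[2]$. Multiplication by $2$ on $Y$ is the square of Frobenius followed by an isomorphism, and $\Pic Y$ has no element of order $2$. Therefore every $t\in H^0(Y,N)$ satisfies $[2]^*t=\tau(t)^4$ for a unique $\tau(t)\in H^0(Y,N)$. The map $\tau$ is bijective and semilinear with respect to $c\mapsto c^{1/4}$. By Lang's theorem it has a nonzero fixed vector $t$, which we view as a section of $\L$ by Lemma \ref{level1}.

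The section $t$ is invariant under $\ker\pi\cap\ker F_J$. The quotient of $\ker F_J$ by this subgroup is trivial or $\alpha_2$, because $d\pi$ has rank at most $1$. So $t$ is killed by every product $\partial\partial'$. By Proposition \ref{square}, $V^*t$ is a square, and hence $\varphi^*t=t'^4$ for some section $t'$ of $\L$. On $J$ we have $t'^4=[2]^*t=t^4$. Lemma \ref{level1} gives $t'=t$. \fin

\begin{lem}\label{dieu}
The hypothesis of Proposition \ref{exist} holds if $X$ is supersingular and $g\leq3$. It also holds if $X$ is supersingular of genus $4$ and has a map of odd degree to an elliptic curve.
\end{lem}

\dem Let $(\D,\mathbf F,\mathbf V)$ be the covariant Dieudonn\'e module of $J$, with its perfect pairing. We have $\Lie J=\D/\mathbf V\D$, and the $a$-number $\dim\D/(\mathbf F\D+\mathbf V\D)$ equals $h^0(B)$. Here $B$ is a line bundle of degree $g-1$.

Suppose $g\leq3$. Then $h^0(B)=1$, because no hyperelliptic curve of genus $3$ is supersingular in characteristic $2$ (see [SZ]). All slopes being $1/2$, Katz's estimate ([K], 1.5.1) says that $\mathbf F^{n+g}$ is divisible by $2^{\lceil n/2\rceil}$ for all $n\geq1$. Hence $\mathbf F^{2n}$ is divisible by $2^{n-1}$, and
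$$\D^+=\sum_{n\geq0}(\mathbf F^2/2)^n\,\D\ \subset\ \tfrac12\D .$$
This is a Dieudonn\'e lattice with $\mathbf F\D^+=\mathbf V\D^+$. The inclusion $\D\subset\D^+$ thus defines an isogeny $\pi:J\to Y$ with $Y$ superspecial. The map $d\pi$ kills $\mathbf F\D$, so its rank is at most $1$. The operator $\mathbf F^2/2$ preserves the pairing up to an automorphism of $W(k)$, so the pairing takes values in $\frac12W(k)$ on $\D^+$. Consequently, twice the principal polarization of $J$ descends to a polarization of $Y$. A suitable line bundle $N$ inducing it satisfies $\pi^*N\cong\iota^*\L$.

In genus $4$, the map of odd degree gives an orthogonal decomposition $\D=\D'\oplus\D''$, with factors of dimensions $3$ and $1$. Clifford's theorem gives $h^0(B)\leq2$, so $\D'$ has $a$-number $1$. The same argument then applies to the lattice $(\D')^+\oplus\mathbf V^{-1}\D''$, since $d\pi$ kills $\D''$. \fin

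\Rq The genus $4$ curve $y^2+y=x^9$ is supersingular [GV], and $x\mapsto x^3$ maps it with degree $3$ onto an elliptic curve. So Lemma \ref{dieu} applies to it.

\section{Frobenius-invariant open subsets of $M_X(r)$}

\begin{theo}\label{main}
Let $X$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic $p>0$, and let $r\geq2$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M_X(r)$ has a nonempty Frobenius-invariant affine open subset;
\item[(ii)] there is a hypersurface $Y$ of $\M$ such that $\bigcup_n\varphi^{-n}(Y)$ is not Zariski dense;
\item[(iii)] some positive power of $\L$ has a nonzero section $s$ with $\varphi^*s=s^{p^2}$.
\end{enumerate}
If they hold, then $p=r=2$, the curve $X$ is supersingular, $C^2$ has rank at most $1$ on $H^0(K)$, and $g\leq9$.

Conversely, for $p=r=2$, they hold for every supersingular curve of genus $2$ or $3$, and for every supersingular curve of genus $4$ that has a map of odd degree to an elliptic curve.
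\end{theo}

\dem Condition (iii) says that there is an eigencycle of codimension $1$. It implies (i) and (ii): take $\{s\neq0\}$ and $\{s=0\}$. Assume (i), and let $Y$ be the complement in $\M$ of the inverse image of the open set. Then $\varphi^{-1}(Y)\subset Y$. Moreover $Y$ has codimension $1$, since its complement carries nonconstant regular functions. So (iii) follows from Proposition \ref{eigen}. Under (ii), the union of the $\varphi^{-n}(Y)$ is itself a hypersurface, and the same proposition applies. The last assertion of the theorem is Proposition \ref{exist} together with Lemma \ref{dieu}.

Now let $D$ be an eigencycle of codimension $1$ whose coefficients are coprime. Then $V^*D=pD_1$ is divisible by $p$, while $D$ is not. By Theorem \ref{key}(a), we have $p=r=2$.

By Lemma \ref{notT}, $\iota^*D$ is a divisor on $J$. It is ample, and $[2^n]^*\iota^*D=4^n\iota^*D$. The right-hand side is invariant under $\ker F_J^{2n}$. So $\iota^*D$ is invariant under the image of this group by $[2^n]$. The stabilizer of an ample divisor is finite. Hence there is a constant $c$ such that $2^{n+c}$ kills $\ker F_J^{2n}$ for every $n$. All slopes of $J$ are then at most $1/2$, and $X$ is supersingular by symmetry of the slopes.

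The morphism $\varphi$ is invariant under $J[2]$, and so is $4D=\varphi^*D$. But $4D$ is the pull-back of the second twist of $D$ by the square of the relative Frobenius of $\M$. Up to twists, $D$ is therefore invariant under the infinitesimal group $H=F_J^2(J[2])$. Frobenius acts on $G$ as the Cartier operator, so $F_J(H)=C^2(G)$, and this subgroup spans the image of $C^2$. By Theorem \ref{key}(b), $C^2$ has rank at most $1$.

It remains to bound the genus. Suppose $g\geq10$. We have $2h^0(B)=2\dim\ker C\geq\dim\ker C^2\geq g-1$. So $n=h^0(B)-1$ satisfies $n\geq(g-3)/2$, and $n\geq4$. The moving part of $|B|$ maps $X_1$, with some degree $m$, onto a nondegenerate curve in $\P^n$ of degree $e$, where $n\leq e\leq(g-1)/m$. This forces $m\leq2$. If $m=1$, Castelnuovo's bound, which holds in every characteristic [Ra], gives the contradiction
$$g\leq\sum_{i\geq1}\max(0,\ e-1-i(n-1))\leq\frac{g+1}2+3 .$$
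If $m=2$, then $e\leq n+1$, so $X$ is a double cover of a curve of genus at most $1$. The cover is separable, since $g>1$. Let $z$ be a local parameter at an unramified point. The classes of $z^{-4}$ and $z^{-8}$ in $H^1(\O_X)$ lie in the image of the square of Frobenius, which is dual to $C^2$. They are thus linearly dependent, and there is a nonconstant function whose only pole is at this point and has order at most $8$. It does not come from the quotient curve. The Castelnuovo--Severi inequality gives $g\leq2+7$, again a contradiction. \fin

Call a bundle \emph{strongly stable} if it and all its Frobenius pull-backs are stable. For $g=r=2$ the nonstable bundles form a hypersurface, and Theorem \ref{main} determines exactly when the general bundle is strongly stable.

\begin{cor}
Let $X$ have genus $2$, in any characteristic $p>0$. The strongly stable bundles contain a nonempty open subset of $M_X(2)$ if and only if $p=2$ and $X$ is the curve $y^2+y=x^5+\mu^2x^3$ for some $\mu\in\bar{\mathbb{F}}_2$.
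\end{cor}

\dem If they contain such a subset, condition (ii) holds for the nonstable locus. So $p=2$ and $X$ is supersingular, hence has an equation of the stated form with $\mu\in k$. We use the proofs of Propositions 5.1 and 5.3 of [D]. They show that Frobenius acts on a pencil of planes of $\P^3$, all passing through its base point, by $\xi\mapsto(\xi+\mu)^{-4}$. They also show that the inverse image of the Kummer surface is the union of this surface and the plane $\xi=\mu$. The question is thus whether $\mu$ is periodic under this bijection of $\P^1(k)$. It is if $\mu\in\bar{\mathbb{F}}_2$. If $\mu$ is transcendental, its successive images are $\infty$ or fourth powers in $\mathbb{F}_2(\mu)$, and never $\mu$. \fin

We finally turn to open sets that need not be affine.

\begin{theo}\label{open}
Suppose that $p$ is odd and that $J$ has no nonzero isogeny factor of $p$-rank $0$, for instance that $X$ is ordinary. Then, for every $r\geq2$, the only Frobenius-invariant open subset of $M_X(r)$ is the empty set.
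\end{theo}

\dem Suppose that there is a nonempty one, and let $Y$ be the complement in $\M$ of its inverse image. Then $Y$ contains all unstable bundles and $\varphi^{-1}(Y)\subset Y$. Let $m$ be its codimension. We first show that $m\leq(r-1)g$.

Let $\Delta\subset\M$ be the closed set of bundles containing a rank one subsheaf of degree $1$. It is irreducible, since the stack of the corresponding exact sequences is a vector bundle stack over the stack of coherent sheaves of rank $r-1$ and degree $-1$. Its open Harder--Narasimhan stratum has codimension $(r-1)g+1$. The sets $\Delta^n=\varphi^{-n}(\Delta)$ form an increasing sequence of closed subsets of $Y$, all of whose components have codimension at most $(r-1)g+1$.

This sequence is strictly increasing. Indeed, for $p$ odd, the moduli stack of dormant $\mathrm{PGL}_2$-opers of level $n+1$ is finite and surjective over the moduli stack of genus $g$ curves [W]. So $X$ carries an $\SL_2$-bundle $E$ such that $\varphi^{n+1}(E)$ has a line subbundle of degree $g-1$ that is not horizontal for the canonical connection. Then $\varphi^n(E)$ is semistable, and $E\oplus\O_X^{r-2}$ lies in $\Delta^{n+1}\setminus\Delta^n$. If $m$ were larger than $(r-1)g$, each $\Delta^n$ would be a union of components of $Y$ of codimension $(r-1)g+1$. There are only finitely many of these, so $m\leq(r-1)g$.

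Let $Z$ be the eigencycle of codimension $m$ given by Proposition \ref{eigen}. Let $T$ be the kernel of the sum $J^r\to J$, an abelian variety of dimension $(r-1)g$, and map it to $\M$ by direct sum. The class of $Z$ pulls back to a positive multiple of the $m$-th power of an ample class, which is nonzero. So the inverse image $W\subset T$ of the support of $Z$ is nonempty. As $\varphi$ induces multiplication by $p$ on $T$, we have $[p]^{-1}(W)=W$. Thus $W$ is stable under translation by the points of $p$-power order. These points are dense, since $T$ has no nonzero quotient of $p$-rank $0$. Hence $W=T$, which contradicts Lemma \ref{notT}. \fin

\Rq\label{left} Three questions are not settled here. First, for $p=r=2$ and $4\leq g\leq9$, we do not know exactly which curves satisfy the conditions of Theorem \ref{main}. Second, outside the hypotheses of Theorem \ref{open}, we have not excluded Frobenius-invariant open sets whose complement has codimension at least $2$. Third, an open set of strongly semistable bundles is not a priori Frobenius-invariant, because $V$ need not be open. Theorem \ref{open} therefore does not assert that the strongly semistable locus has empty interior.

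\vspace{1cm}

\noindent{\Large\textbf{References}}

\begin{enumerate}
\item[{[B]}] \textsc{A. Beauville}: \emph{Fibr\'es de rang $2$ sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta}, Bull. Soc. Math. France {\bf116} (1988), 431--448.

\item[{[BB]}] \textsc{D. Ben-Zvi, I. Biswas}: \emph{Theta functions and Szeg\H{o} kernels}, Int. Math. Res. Not. (2003), 1305--1340.

\item[{[Be]}] \textsc{A. Bertram}: \emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. {\bf35} (1992), 429--469.

\item[{[BL]}] \textsc{A. Beauville, Y. Laszlo}: \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. {\bf164} (1994), 385--419.

\item[{[D]}] \textsc{L. Ducrohet}: \emph{The action of the Frobenius map on rank $2$ vector bundles over a supersingular genus $2$ curve in characteristic $2$}, arXiv preprint, 2005.

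\item[{[DM]}] \textsc{L. Ducrohet, V. B. Mehta}: \emph{Density of vector bundles periodic under the action of Frobenius}, Bull. Sci. Math. {\bf134} (2010), 454--460.

\item[{[F]}] \textsc{G. Faltings}: \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. {\bf5} (2003), 41--68.

\item[{[GV]}] \textsc{G. van der Geer, M. van der Vlugt}: \emph{Reed--Muller codes and supersingular curves. I}, Compositio Math. {\bf84} (1992), 333--367.

\item[{[HS]}] \textsc{J. Heinloth, A. Schmitt}: \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. {\bf15} (2010), 423--488.

\item[{[K]}] \textsc{N. Katz}: \emph{Slope filtration of $F$-crystals}, Ast\'erisque {\bf63} (1979), 113--163.

\item[{[KW]}] \textsc{Y. Kondo, Y. Wakabayashi}: \emph{Explicit computation of the generic degree of the generalized Verschiebung in rank two}, arXiv:2509.03993.

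\item[{[LP1]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The action of the Frobenius map on rank $2$ vector bundles in characteristic $2$}, J. Algebraic Geom. {\bf11} (2002), 219--243.

\item[{[LP2]}] \textsc{Y. Laszlo, C. Pauly}: \emph{The Frobenius map, rank $2$ vector bundles and Kummer's quartic surface in characteristic $2$ and $3$}, Adv. Math. {\bf185} (2004), 246--269.

\item[{[LS]}] \textsc{H. Lange, U. Stuhler}: \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. {\bf156} (1977), 73--83.

\item[{[O]}] \textsc{B. Osserman}: \emph{The generalized Verschiebung map for curves of genus $2$}, Math. Ann. {\bf336} (2006), 963--986.

\item[{[R]}] \textsc{M. Raynaud}: \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France {\bf110} (1982), 103--125.

\item[{[Ra]}] \textsc{J. Rathmann}: \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. {\bf276} (1987), 565--579.

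\item[{[S]}] \textsc{T. Sekiguchi}: \emph{On projective normality of abelian varieties. II}, J. Math. Soc. Japan {\bf29} (1977), 709--727.

\item[{[SZ]}] \textsc{J. Scholten, H. J. Zhu}: \emph{Hyperelliptic curves in characteristic $2$}, Int. Math. Res. Not. (2002), 905--917.

\item[{[W]}] \textsc{Y. Wakabayashi}: \emph{Arithmetic liftings and 2d TQFT for dormant opers of higher level}, arXiv:2209.08528.

\item[{[Z]}] \textsc{S. Zhang}: \emph{Polynomiality of the generalized Verschiebung degree}, arXiv:2606.26070.
\end{enumerate}

\end{document}
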